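\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\Fl}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\ram}{\mathfrak r}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\Exc}{\mathrm{Exc}}

\begin{document}
\title{Entire curves in symmetric powers of generic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cadorel, Campana and Rousseau proved that the symmetric power $X_m$ of a generic hypersurface $X\subset\PP^{n+1}$ is Kobayashi hyperbolic when the degree $d$ exceeds a quadratic function of $m$. We show that, once $d$ is large in terms of $n$ alone, the condition $d\ge m+n+1$ suffices. This is the exact threshold for $n=2,3,4$, and it is within $n-2$ of the threshold in general. We also describe all entire curves in $X_m$ when $m$ is at most a fixed multiple of $d$, and we obtain pseudo-hyperbolicity for $m$ up to a constant times $d^{n+1}$.
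\end{abstract}

\maketitle

\section{Introduction}

By \cite{AA}, all symmetric powers $X_m$ of a projective manifold of general type and dimension $n\ge2$ are of general type. Hyperbolicity behaves differently, since a curve of gonality at most $m$ in $X$ gives a rational curve in $X_m$. Cadorel, Campana and Rousseau \cite{CCR} proved that $X_m$ is hyperbolic if $X\subset\PP^{n+1}$ is a generic hypersurface of degree
\[
d\ge(2n-1)^5(2m^2+10n-1).
\]
This reaches values of $m$ of order $\sqrt d$. In the other direction, a pencil of tangent lines at a point of $X$ gives a rational curve in $X_{d-2}$.

\begin{problem}
For a generic hypersurface $X$ of large degree, find the largest $m$ such that $X_m$ is hyperbolic.
\end{problem}

We solve this problem up to an additive error $n-2$, and exactly in dimension at most $4$.

\begin{theorem}\label{main}
For every $n\ge2$ there is an integer $d_0(n)$ with the following property. If $X\subset\PP^{n+1}$ is a generic hypersurface of degree $d\ge d_0(n)$, then $X_m$ is Kobayashi hyperbolic for all
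\[
m\le d-n-1.
\]
If $n\in\{2,3,4\}$, then $X_m$ is not hyperbolic for any larger $m$.
\end{theorem}

This comes from a description of the entire curves in $X_m$, which remains valid beyond the hyperbolic range.

\begin{theorem}\label{structure}
Fix $n\ge2$ and $A\ge1$. Let $X\subset\PP^{n+1}$ be a generic hypersurface of degree $d\ge d_0(n,A)$, and let $m\le Ad$. Then every holomorphic map $f:\C\to X_m$ has the form
\[
f(z)=\Gamma(z)\cdot X+\gamma .
\]
Here $\Gamma(z)$ is a holomorphic family of effective $1$-cycles of $\PP^{n+1}$ of degree at most $\frac{6m}{5d}$, and $\gamma$ is a fixed $0$-cycle with integer coefficients.
\end{theorem}

For $p\in X$, let $\Lambda_p^k\subset\PP^n$ be the set of lines having contact of order at least $k$ with $X$ at $p$. It is defined by equations of degrees $1,2,\dots,k-1$.

\begin{theorem}\label{lines}
Let $X$ be as in Theorem \ref{main}, and let $1\le m<d$. Then $X_m$ is hyperbolic if and only if $\Lambda_p^{d-m}$ is hyperbolic for every $p\in X$.
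\end{theorem}

We do not determine the exact threshold for $n\ge5$. By \cite{BCFS}, $X_m$ contains rational curves when $m\ge d-\lfloor(\sqrt{16n+1}-1)/2\rfloor$. Theorem \ref{lines} reduces the remaining values of $m$ to a Kobayashi-type problem for complete intersections of low degree, which we leave open. We also do not compute $d_0(n)$, and we add nothing to the case $m=1$. For that case see \cite{Siu,Bro,BK}, and \cite{GHX} for the optimal degree for almost every hypersurface of large dimension.

Our starting point is the following version of the jet differential criterion of \cite{CCR}, where the hypothesis was $a/w>2m(m-1)$. The notations are recalled in Section \ref{sectnot}.

\begin{theorem}\label{criterion}
Let $X$ be a projective manifold of dimension $n$, embedded by a very ample line bundle $\mathcal O(1)$. Let $Z\subsetneq X$ be Zariski closed, and let $k,w,a\ge1$ be such that
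\begin{equation}\label{J}
\mathrm{Bs}\,H^0\big(X,E^{GG}_{k,w}\Omega_X\otimes\mathcal O(-a)\big)\subset X_k^{GG,\mathrm{sing}}\cup\pi_k^{-1}(Z).
\end{equation}
\begin{enumerate}
\item If $a/w>4(m-1)$, then $\Exc(X_m)\subset\mathfrak d_1(Z)$.
\item If $a/w>4t$, and the forms of degree $t$ restricted to $X$ span a space of dimension at least $m$, then $\Exc(X_m)\ne X_m$. In particular, this holds if $a/w>4(n!\,m)^{1/n}$.
\end{enumerate}
For a generic hypersurface of large degree $d$, we get $\Exc(X_m)\neq X_m$ for all $m\le c'(n)d^{n+1}$, with $c'(n)>0$.
\end{theorem}

The closest earlier result is due to Garcia-Fritz and Pasten \cite{GP}. They proved hyperbolicity under the linear condition $a/w>2(m-1)$ for symmetric differentials without base points, by viewing an entire curve in $X_m$ as an algebroid curve in $X$ and bounding its ramification. Smooth hypersurfaces of dimension $n\ge2$ have no symmetric differentials, and (1) is their argument carried over to higher jets.

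The idea that cycles of small degree on a hypersurface are cut out by lines or curves comes from algebraic geometry: see \cite{BDELU,BCFS} for covering families of curves, and \cite{HKM} for subvarieties of the universal hypersurface. The main new ingredient here is Proposition \ref{gauss}. It says, in terms of heights, that a surface swept out by curves of bounded degree is rarely tangent to $X$. We prove it on one special hypersurface and then use the openness of ampleness, a strategy borrowed from \cite{Bro,Xie}.

\section{Notations and conventions}\label{sectnot}

\subsection{Symmetric products and cycles}
\emph{Generic} means outside a proper Zariski closed subset. By Brody's theorem, a compact complex space is hyperbolic if and only if it contains no nonconstant entire curve. The Zariski closure of the union of these curves is denoted by $\Exc$. For $Z\subset X$, the set $\mathfrak d_1(Z)\subset X_m$ consists of the cycles having a point in $Z$.

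We write $S_t$ for the space of forms of degree $t$, and $I_t(W)$ for the subspace of those vanishing on $W$. A finite set is \emph{$t$-independent} if it imposes independent conditions on $S_t$. Any set of $\mu$ points is $(\mu-1)$-independent. All $1$-cycles are effective, and sums over $0$-cycles are taken with multiplicities.

Let $\Fl$ be the variety of flags $(x,\Pi)$, where $x$ is a point of a plane $\Pi\subset\PP^{n+1}$, in its Segre--Pl\"ucker embedding. Given $e$, let $M=M(n,e)$ bound the dimensions of the Chow varieties of $1$-cycles of degree at most $e$ in $\PP^{n+1}$ and in $\Fl$.

A form, or its zero divisor, is \emph{$e$-free} if it vanishes on no curve of degree at most $e$. This is an open condition, stable under products. A curve imposes at least $\delta+1$ conditions on $S_\delta$. Hence for $\delta\ge\delta_0:=M+2$, the forms which are not $e$-free have codimension at least $3$ in $S_\delta$.

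\subsection{Heights}
Let $\M$ be the field of meromorphic functions on $\C$, and let $\K$ be an algebraic closure. The derivation $g\mapsto g'=dg/dz$ extends to $\K$. Objects defined over $\C$ are called \emph{constant}. A holomorphic map $\C\to X_m$ is the same thing as an effective $0$-cycle of degree $m$ on $X_\K$, invariant under $\mathrm{Gal}(\K/\M)$.

A finite extension $L$ of $\M$ is the field of meromorphic functions of a finite ramified cover $Y\to\C$, and a point $x\in\PP^s(L)$ is a holomorphic map $Y\to\PP^s$. We denote by $h(x)$ its characteristic function, and by $\ram(L)$ the counting function of the ramification divisor of $Y\to\C$, both divided by $[L:\M]$; see \cite[\S27]{Voj}. We put $\ram(x)=\ram(\M(x))$. These are Galois invariant functions of the radius $r$, and $\ram(L)$ increases with $L$. The function $h(x)$ tends to infinity unless $x$ is constant.

Bounded terms are omitted from all equalities and inequalities. We write $u\lesssim v$ if $u\le v+o(H)$ for $r$ outside a set of finite measure, where $H$ is the sum of the heights involved. Heights of linear spaces and of cycles are defined by Pl\"ucker and Chow coordinates, and $h_t(W):=h(I_t(W))$.

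We will also use \emph{geometric heights}. For these, $\M$ is replaced by the function field of a projective curve, and $h$ is the normalized degree. In both settings, heights are functorial, additive in the line bundle, and nonnegative for ample line bundles. We need three more standard facts.

\smallskip
\noindent\textbf{(H1)} A constant linear projection does not increase the height of a point where it is defined. If $U$ is a subspace and $V$ a constant subspace of the same vector space, then
\[
h(U\cap V)+h(U+V)\le h(U).
\]
Indeed, the tensor product of the Pl\"ucker vectors of $U\cap V$ and $(U+V)/V$ is a linear projection of that of $U$.

\smallskip
\noindent\textbf{(H2)} Heights of cycles are additive. If $\Gamma$ is a $1$-cycle of degree at most $e$ and $G$ is a constant $e$-free form, then
\[
\sum_{x\in\Gamma\cdot G}h(x)=\deg G\cdot h(\Gamma).
\]
Indeed, $(\Gamma,G)\mapsto\Gamma\cdot G$ is a morphism, given by a resultant of degree $\deg G$ in the Chow coordinates of $\Gamma$.

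\smallskip
\noindent\textbf{(H3)} Let $V,W$ be complex projective varieties, and let $R\subset V\times W$ be constructible with finite fibres over $V$. Then there is $C$ such that $h(w)\le Ch(v)$ for all $(v,w)\in R(\K)$. This follows by noetherian induction, since an ample class on $V$ pulls back to a big class on each component of $\overline R$.

\subsection{Jet differentials}
As in \cite{CCR}, $E^{GG}_{k,w}\Omega_X$ is the bundle of jet differentials of order $k$ and weight $w$. Condition \eqref{J} says that the sections in question have no common zero among the $k$-jets with nonzero first derivative based outside $Z$. We use the following known result.

\begin{proposition}[\cite{DMR,BK} with \cite{RY}]\label{known}
For each $n\ge2$ there is $c=c(n)\in(0,1)$ such that a generic hypersurface $X\subset\PP^{n+1}$ of large degree $d$ satisfies \eqref{J} with $Z=\emptyset$ and $a/w\ge2cd$.
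\end{proposition}

Indeed, \cite{DMR,BK} give \eqref{J} in dimension $2n$, with a proper subset $Z$ and with $a/w$ growing linearly in $d$. The argument of \cite{RY} keeps $k,w,a$ fixed, and raises the codimension of $Z$ by one at each hyperplane section. These results are combined in the same way in \cite{CCR}.

\section{Ramification and a first hyperbolicity criterion}

We first bound the ramification from below, by the usual arguments, and then from above.

\begin{lemma}\label{logder}
\begin{enumerate}
\item If \eqref{J} holds and $x\in X(\K)\setminus Z(\K)$ is nonconstant, then $\frac aw h(x)\lesssim2\ram(x)$.
\item Let $x=[\hat x]\in\PP^s(\K)$ be nonconstant, and let $\lambda$ be the line spanned by $\hat x$ and $\hat x'$. Then $h(\lambda)\lesssim2h(x)+\ram(x)$.
\item For $g\in\K$, we have $h(g')\lesssim2h(g)+\ram(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the lemma on the logarithmic derivative for algebroid functions \cite{Val}, the proximity function of $g^{(j)}/g$ is $o(h(g))$ outside a set of finite measure, for every nonconstant $g\in\K$. When $g$ is algebraic, it is even bounded.

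For (1), choose a section $\sigma$ which does not vanish identically on the $k$-jet of $x$ with respect to $z$. It gives a nonzero meromorphic section of $x^*\mathcal O(-a)$ on the cover attached to $\M(x)$. Its norm is bounded by a polynomial in the absolute values of finitely many $g^{(j)}/g$, where the $g$ are rational functions of $x$. So its proximity function is negligible. Its poles lie at ramification points. At a point of index $\nu\ge2$, the $j$-th derivative of a holomorphic function has a pole of order less than $j\nu$. The pole of our section therefore has order at most $w\nu\le2w(\nu-1)$, and Jensen's formula gives (1).

For (2), take $\hat x$ holomorphic and nowhere zero. Then $\|\hat x\wedge\hat x'\|/\|\hat x\|^2$ is bounded by a sum of logarithmic derivatives, and $\hat x\wedge\hat x'$ has poles of order at most $\nu-1$. For (3), if $g$ has a pole of order $b\ge0$, then $g'$ has a pole of order at most $2b+\nu-1$.
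\end{proof}

The next lemma refines Ullrich's bound $\ram(x)\le2(\mu-1)h(x)$ for a point of degree $\mu$; see \cite{Ull,GP}. The negative term will be essential in Section \ref{sectproof}.

\begin{lemma}\label{vdm}
Let $L$ be a finite extension of $\M$, and let $O$ be the orbit of $x\in\PP^s(\K)$ under $\mathrm{Gal}(\K/L)$. If $O$ has $\mu$ points and is $t$-independent, then
\[
\mu\,\ram(x)\le\mu\,\ram(L)+2t\mu\,h(x)-2h_t(O).
\]
In particular, $\ram(x)\le2t\,h(x)$ when $L=\M$.
\end{lemma}

\begin{proof}
Let $Y\to Y_0\to\C$ be the covers attached to $L(x)$ and $L$. Choose a nowhere vanishing holomorphic lift $\hat x$ on $Y$. For $y\in Y_0$ with fibre $y_1,\dots,y_\mu$, and monomials $s_1,\dots,s_\mu\in S_t$, put
\[
\Delta(y)=\det\big(s_i(\hat x(y_j))\big)^2 .
\]
These functions are holomorphic on $Y_0$. They are the squares of the Pl\"ucker coordinates of the annihilator of $I_t(O)$, so they define a point of height $2h_t(O)$.

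Each $\Delta$ is the discriminant of $\mu$ elements of $\mathcal O_Y$ over $\mathcal O_{Y_0}$. It therefore vanishes on the push-forward of the ramification divisor of $Y\to Y_0$. The normalized counting function of this divisor on $Y_0$ is $\mu(\ram(L(x))-\ram(L))$. Finally $|\Delta(y)|\le C\prod_j\|\hat x(y_j)\|^{2t}$. Jensen's formula gives
\[
2h_t(O)+\mu\big(\ram(L(x))-\ram(L)\big)\le2t\mu\,h(x),
\]
and $\ram(x)\le\ram(L(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By the two lemmas, if $a/w>4t$, then no nonconstant point of $X(\K)\setminus Z(\K)$ has a $t$-independent orbit over $\M$. The cycle attached to a nonconstant entire curve in $X_m$ contains a nonconstant point, together with its orbit. Taking $t=m-1$ gives (1).

In (2), the $t$-independent sets of $m$ distinct points of $X\setminus Z$ form a nonempty Zariski open subset of $X_m$. By the same argument, no nonconstant entire curve meets it. The Hilbert function of $X$ is at least $\binom{t+n}{n}\ge(t+1)^n/n!$, which gives the particular case.

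For a generic hypersurface, Proposition \ref{known} allows $t=\lfloor cd/3\rfloor$. The Hilbert function in this degree is $\binom{t+n+1}{n+1}$.
\end{proof}

We record what the argument gives for hypersurfaces.

\begin{corollary}\label{large}
Let $X$ be as in Proposition \ref{known}. The orbit over $\M$ of a nonconstant point of $X(\K)$ is not $\lfloor cd/3\rfloor$-independent. In particular, it has more than $cd/3$ points.
\end{corollary}

\section{Finite sets on curves of bounded degree}

The following lemma is a weak form of known Cayley--Bacharach type results; see \cite{Ban,HKM}. We include a short proof.

\begin{lemma}\label{CB}
Given $n$ and $A$, there is $e_0$ with the following property. Let $O\subset\PP^{n+1}(\K)$ be a set of at most $At$ points which is not $t$-independent. Then an integral curve of degree at most $e_0$ contains at least $t/(2e_0)$ points of $O$.
\end{lemma}

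\begin{proof}
Choose $s$ such that $b:=\binom{s+2}2-1\ge2As$. There is $p\in O$ such that every form of degree $t$ vanishing on $W:=O\setminus\{p\}$ vanishes at $p$.

Suppose that $W$ contains an $s$-independent set of $b+1$ points. By the exchange property, $b$ of them form an $s$-independent set together with $p$. Choose a form of degree $s$ vanishing at these $b$ points but not at $p$, and delete them from $W$. Repeat this as long as possible. The product of the chosen forms has degree at most $sAt/b\le t/2$. More than $t/2$ points must remain in $W$. Otherwise, adding one linear form for each of them would contradict the choice of $p$.

The final set $W$ imposes at most $b$ conditions on $S_s$. An integral variety $V$ of dimension at least $2$ imposes at least $b+1$. So some form of degree $s$ vanishes on $W$ and not on $V$. By B\'ezout's theorem, one component $V'$ of its zero set on $V$ satisfies
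\[
\frac{|W\cap V'|}{\deg V'}\ge\frac1s\cdot\frac{|W\cap V|}{\deg V}.
\]
Starting from $\PP^{n+1}$ and cutting $n$ times, we obtain the result with $e_0=s^n$.
\end{proof}

We now estimate the negative term of Lemma \ref{vdm} for points lying on a curve. Fix $t_0=t_0(n,e_0)$ such that the ideals of all integral curves of degree at most $e_0$ are $t_0$-regular.

\begin{lemma}\label{hilb}
There is an integer $C=C(n,e_0)$ with the following property. Let $\Gamma\subset\PP^{n+1}_\K$ be an integral curve of degree $e\le e_0$, and let $O$ be a set of $\mu\ge1$ smooth points of $\Gamma$. For $t=\lceil\mu/e\rceil+C$, the set $O$ is $t$-independent and
\[
2h_t(O)\ge\Big(\frac{\mu^2}{e^2}-C\mu\Big)h(\Gamma).
\]
\end{lemma}

\begin{proof}
The map $S_t\to H^0(\Gamma,\mathcal O(t))$ is onto for $t\ge t_0$. Moreover $H^1(\Gamma,\mathcal O(t)(-O))=0$ when $te-\mu>2p_a(\Gamma)-2$. This gives the independence.

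Let $\ell$ be a constant linear form with no zero on $O$. Applying (H1) to $I_{s}(O)$ and $\ell S_{s-1}$ shows that $h_s(O)$ increases with $s$. Let $t_1$ be the largest integer less than $\mu/e$. By B\'ezout's theorem $I_{t_1}(O)=I_{t_1}(\Gamma)$, so $h_t(O)\ge h_{t_1}(\Gamma)$.

Let $G$ be a constant $e_0$-free form of degree $\delta_0$, meeting $\Gamma$ transversally in a set $T$ of $s_0=e\delta_0$ points. For $s\ge t_0+\delta_0$ we have
\[
I_s(\Gamma)\cap GS_{s-\delta_0}=GI_{s-\delta_0}(\Gamma),\qquad I_s(\Gamma)+GS_{s-\delta_0}=I_s(T).
\]
Hence $h_s(\Gamma)\ge h_{s-\delta_0}(\Gamma)+h_s(T)$ by (H1).

It remains to bound $h_s(T)$ for $s\ge s_0$. Fix a nonzero maximal minor of the evaluation map of $S_{s_0}$ on $T$. For a constant linear form $\ell$, the product of this minor with $\prod_{y\in T}\ell(\hat y)^{s-s_0}$ is a constant linear combination of the maximal minors in degree $s$. For a suitable finite set of forms $\ell$, the products $\prod_y\ell(\hat y)$ have no common zero on $(\PP^{n+1})^{s_0}$. So (H1) and (H2) give
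\[
h_s(T)\ge(s-s_0)\sum_{y\in T}h(y)=(s-s_0)\delta_0\,h(\Gamma).
\]
Summing over $s=t_1,t_1-\delta_0,\dots$ gives $h_{t_1}(\Gamma)\ge(t_1^2/2-O(\mu))h(\Gamma)$, as required.
\end{proof}

\section{Heights of tangent lines}

The Gauss map of $X$ is given by forms of degree $d-1$. In view of (H2), one expects tangent lines at the points of $\Gamma\cdot X$, chosen inside given planes, to have total height about $d^2h(\Gamma)$. Height is lost whenever one of the planes becomes tangent to $X$. We show that this loss is small.

\begin{proposition}\label{gauss}
Given $n$, $e$ and $\varepsilon>0$, there is $C$ such that a generic hypersurface $X\subset\PP^{n+1}$ of large degree $d$ is $e$-free and has the following property. Let $\Gamma$ and $\tG$ be $1$-cycles of degree at most $e$ on $\PP^{n+1}_\K$ and $\Fl_\K$ respectively, and write $\Gamma\cdot X=\sum_jx_j$. For each $j$, let $\lambda_j$ be a line tangent to $X$ at $x_j$, contained in a plane $\Pi_j$ such that $(x_j,\Pi_j)\in\tG$. Then
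\[
\sum_jh(\lambda_j)\ge(1-\varepsilon)d^2h(\Gamma)-Cd\,h(\tG).
\]
\end{proposition}

The proof uses three lemmas. In this section $e$ is fixed, \emph{free} means $e$-free, and $\varepsilon$ is rational. Heights are geometric, except in Lemma \ref{open} and in the last step of the proof.

\subsection{Openness of height inequalities}

\begin{lemma}\label{open}
Let $V$ be projective, let $T$ be an irreducible variety, and let $\mathcal Y\subset V\times T$ be closed. Let $\mathcal L$ and $\mathcal A$ be $\mathbb Q$-line bundles on $V$, with $\mathcal A$ ample. Assume that the geometric height $h_{\mathcal L}$ is nonnegative on one fibre of $\mathcal Y\to T$. Then $h_{\mathcal L}+h_{\mathcal A}\ge0$ on a generic fibre, for both kinds of heights.
\end{lemma}

\begin{proof}
The hypothesis says that $\mathcal L$ is nef on that fibre. So $\mathcal L+\mathcal A$ is ample on it, and ampleness is Zariski open in proper families \cite[Theorem 1.2.17]{Laz}.
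\end{proof}

\subsection{Nets of hypersurfaces}
A triple $B=(B_0,B_1,B_2)$ of forms of degree $\delta$ defines a rational map $\pi:\PP^{n+1}\dashrightarrow\PP^2$. If $\delta\ge\delta_0$ and $B$ is generic, all members of the net are free. Then $\pi$ sends no curve of degree at most $e$ into a line. For a cycle $\Gamma$ of degree at most $e$, we get a plane cycle $\pi_*\Gamma$ of degree at most $e\delta$.

\begin{lemma}\label{net}
For every $\varepsilon>0$, there are arbitrarily large $\delta$ such that a generic triple $B$ of degree $\delta$ satisfies
\[
h(\pi_*\Gamma)\ge(1-\varepsilon)\delta^2h(\Gamma)
\]
for all cycles $\Gamma$ of degree at most $e$.
\end{lemma}

\begin{proof}
A \emph{system of type $(k,a,b)$} is a family $(G_i,\alpha_i,\beta_i)_{1\le i\le k}$ of forms, with $G_i$ free of degree $a$ and $\alpha_i,\beta_i$ of degree $b$. With the convention $h(0:0)=0$, put
\[
P(\Gamma)=\sum_i\sum_{x\in\Gamma\cdot G_i}h\big(\alpha_i(x):\beta_i(x)\big).
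\]
By (H2), each index $i$ contributes at most $ab\,h(\Gamma)$. Call the system \emph{$\varepsilon$-good} if $P(\Gamma)\ge(1-\varepsilon)kab\,h(\Gamma)$ for all $\Gamma$ of degree at most $e$.

\smallskip
\emph{Step 1. If one system is $\varepsilon$-good, a generic system of the same type is $2\varepsilon$-good.}
For each value of $\deg\Gamma$, consider the tuples $(\Gamma,(x_{ij}),(u_{ij}:v_{ij}))$ such that
\[
\sum_jx_{ij}=\Gamma\cdot G_i,\qquad v_{ij}\alpha_i(x_{ij})=u_{ij}\beta_i(x_{ij}).
\]
They form a closed family over the space of systems. The height
\[
\sum_{i,j} h(u_{ij}:v_{ij})-(1-\varepsilon)kab\,h(\Gamma)
\]
is nonnegative over the given system. Apply Lemma \ref{open} with a small ample class. The claim follows, since $\sum h(x_{ij})=ka\,h(\Gamma)$, and since $(u_{ij}:v_{ij})$ can be chosen constant whenever $\alpha_i(x_{ij})=\beta_i(x_{ij})=0$.

\smallskip
\emph{Step 2. For $q$ large, a generic system of type $(q^2,\delta_0,1)$ is $\varepsilon$-good.}
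Choose generic forms $G_1,\dots,G_q$ of degree $\delta_0$, and generic linear forms $\alpha_1,\dots,\alpha_q,\beta_1,\dots,\beta_q$. Consider the system $(G_i,\alpha_i,\beta_j)_{1\le i,j\le q}$.

The cycle $\Gamma$ depends on at most $M$ parameters, so it meets at most $M$ of the codimension two sets $\{G_i=\alpha_i=0\}$. For any other index $i$, let $x\in\Gamma\cdot G_i$, and view $x$ as a map from a projective curve. Then $h(\alpha_i(x):\beta_j(x))$ is $h(x)$ minus the normalized number of common zeros of $\alpha_i(x)$ and $\beta_j(x)$. At each zero of $\alpha_i(x)$, at most $n+1$ of the $\beta_j(x)$ vanish. Therefore
\[
\sum_jh\big(\alpha_i(x):\beta_j(x)\big)\ge(q-n-1)h(x).
\]
This gives $P(\Gamma)\ge(q-M)(q-n-1)\delta_0h(\Gamma)$, and Step 1 applies.

\smallskip
\emph{Step 3. Passing to a single triple.}
Let $(G_i,\alpha_i,\beta_i)_{1\le i\le k}$ be a generic system as in Step 2, with $k=q^2$. For $s\ge1$, put $\delta=sk\delta_0$ and $t=\delta-(k-1)\delta_0$, and define
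\[
B_0=(G_1\cdots G_k)^s,\qquad B_1=\sum_i\alpha_i^t\prod_{j\ne i}G_j,\qquad B_2=\sum_i\beta_i^t\prod_{j\ne i}G_j .
\]
Given $\Gamma$, join two indices $i\ne j$ if $\Gamma$ meets $\{G_i=G_j=0\}$. By the same count of parameters, this graph has no $M+1$ disjoint edges. At most $n+1$ of the $G_j$ vanish at any point, so each vertex has at most $e\delta_0n$ neighbours. Hence all vertices are isolated except at most $M'=2M(e\delta_0n+1)$, a number independent of $k$.

If $i$ is isolated and $x\in\Gamma\cdot G_i$, then $(B_1(x):B_2(x))=(\alpha_i(x)^t:\beta_i(x)^t)$. So the system $(B_0,B_1,B_2)$, of type $(1,\delta,\delta)$, satisfies
\[
P(\Gamma)\ge st\big((1-\varepsilon)k-M'\big)\delta_0h(\Gamma)\ge\Big(1-\frac1s\Big)\Big(1-\varepsilon-\frac{M'}k\Big)\delta^2h(\Gamma).
\]
For $k$ and $s$ large it is $3\varepsilon$-good. By Step 1, a generic triple of degree $\delta$ is $6\varepsilon$-good.

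For such a triple, consider the points $\pi(x)$, where $x\in\Gamma\cdot B_0$ is not a base point. They form a subcycle of $\pi_*\Gamma\cdot\{y_0=0\}$. Restricting the equation of $\pi_*\Gamma$ to this line is a linear projection, so $h(\pi_*\Gamma)\ge P(\Gamma)$. It remains to rename $\varepsilon$.
\end{proof}

For $(x,\Pi)\in\Fl$, let $J(x,\Pi)$ be the determinant of $dB_{\hat x}$ on the three-dimensional vector space underlying $\Pi$. This is a section of a line bundle on $\Fl$.

\begin{lemma}\label{gen}
\begin{enumerate}
\item Let $B$ be generic of degree $\delta\ge2M+1$. For every cycle $\tG$ of degree at most $e$, the image of $\tG\cap\{J=0\}$ in $\PP^{n+1}$ is finite.
\item Let $\Phi$ be a generic plane curve of large degree. Its local intersection numbers with plane cycles of degree at most $e'$ are bounded in terms of $e'$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On an integral curve of $\Fl$ which is not contracted in $\PP^{n+1}$, choose $M+1$ flags based at distinct points. The $1$-jets of $B$ at these points can be prescribed arbitrarily. So the vanishing of $J$ on the curve is a condition of codimension at least $M+1$ on $B$, while the curve has at most $M$ parameters.

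(2) Pointed integral plane curves of degree at most $e'$ depend on at most $M''$ parameters, for some $M''$. If the intersection number at the marked point exceeds $M''e'^2$, then $\Phi$ has order greater than $M''e'$ on some branch. A general affine function vanishing at the point has order between $1$ and $e'$ on this branch. Its powers with exponents $0,\dots,M''$ have distinct orders, all at most $M''e'$. So $\Phi$ satisfies at least $M''+1$ independent linear conditions, and is not generic.
\end{proof}

\subsection{A special hypersurface}

\begin{proof}[Proof of Proposition \ref{gauss}]
Fix a generic triple $B$ of degree $\delta$ as in Lemmas \ref{net} and \ref{gen}(1). Fix also one free form in each degree $\delta'$ with $\delta_0\le\delta'<\delta_0+\delta$. Write $d=\delta D+\delta'$, and let $Q$ be the chosen form of degree $\delta'$. Let $\Phi$ be a generic smooth plane curve of degree $D>e\delta$. The form
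\[
F=Q\cdot\Phi(B_0,B_1,B_2)
\]
is free of degree $d$. We first prove the inequality for $F$ and for geometric heights. Tangency at $x$ means that $dF_{\hat x}$ vanishes on the line. Below, $C$ denotes constants independent of $d$.

Let $E$ be the union of $\Gamma\cap\{QB_0=0\}$ and of the image of $\tG\cap\{J=0\}$. The map $\pi$ extends to the normalization of the support of $\Gamma$. Let $E'\subset\PP^2$ be the set of its values at the points above $E$. The finite sets $E$ and $E'$ depend constructibly on $(\Gamma,\tG)$, and do not involve $\Phi$. So $|E'|\le C$, and by (H3) each point of $E'$ has height at most $C(h(\Gamma)+h(\tG))$.

By the projection formula, $\pi_*\Gamma\cdot\Phi$ is the sum of $\sum_{x_j\notin E}\pi(x_j)$ and of an effective cycle supported on $E'$. The latter has degree at most $C$, by Lemma \ref{gen}(2). The curve $\Phi$ is $e\delta$-free, so (H2) and Lemma \ref{net} give
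\begin{equation}\label{images}
\sum_{x_j\notin E}h(\pi(x_j))\ge(1-\varepsilon)D\delta^2h(\Gamma)-C\big(h(\Gamma)+h(\tG)\big).
\end{equation}

Let $x_j\notin E$. Then $Q(x_j)\ne0$ and $J(x_j,\Pi_j)\ne0$. Hence $dB_{\hat x_j}$ maps $\lambda_j$ isomorphically onto the tangent line of $\Phi$ at $\pi(x_j)$. Since $\Phi$ is smooth, this tangent line has height $(D-1)h(\pi(x_j))$. On the other hand, its Pl\"ucker coordinates are linear in those of $\lambda_j$, and of degree $2\delta-2$ in $x_j$. Thus
\[
h(\lambda_j)\ge(D-1)h(\pi(x_j))-2\delta\,h(x_j).
\]
For $x_j\in E$ we only use $h(\lambda_j)\ge0$. Now sum over $j$, using \eqref{images} and $\sum_jh(x_j)=d\,h(\Gamma)$. For $d$ large we obtain
\[
\sum_jh(\lambda_j)\ge(1-2\varepsilon)d^2h(\Gamma)-Cd\,h(\tG).
\]

Finally, for each value of $\deg\Gamma$, the tuples $(\Gamma,\tG,(x_j,\lambda_j)_j)$ satisfying the hypotheses form a closed family over the space of free forms of degree $d$. Here the existence of $\Pi_j$ is a closed condition, because $\Fl$ is complete. Apply Lemma \ref{open} with a small ample class, and use $\sum_jh(x_j)=d\,h(\Gamma)$ again. This gives the inequality over $\K$ for generic $X$, with $3\varepsilon$ in place of $\varepsilon$.
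\end{proof}

\section{Hyperbolicity of symmetric powers of hypersurfaces}\label{sectproof}

\subsection{The structure of entire curves}

\begin{proof}[Proof of Theorem \ref{structure}]
The cycle attached to $f$ is a sum of constant points and of orbits of nonconstant points. Let $O$ be such an orbit, so that $|O|\le Ad$. It suffices to write $O=\Gamma_O\cdot X-\gamma_O$, with $\gamma_O$ constant and $\Gamma_O$ defined over $\M$, of degree at most $6|O|/(5d)$.

All constants below depend only on $n$ and $A$, and $d$ is large with respect to them.

\smallskip
\emph{Step 1. A curve through many points of $O$.}
By Corollary \ref{large} and Lemma \ref{CB}, there are constants $e_0$ and $\kappa>0$ such that an integral curve $\Gamma\subset\PP^{n+1}_\K$ of degree $e\le e_0$ contains at least $\kappa d$ points of $O$. Since $X$ is $e_0$-free and these points are nonconstant, $\Gamma$ is nonconstant.

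As in \cite{HKM}, we consider the conjugates of $\Gamma$. Each contains at least $\kappa d$ points of $O$, and two of them share at most $e_0^2$ points. Their number $q$ is therefore less than $q_0:=\lceil A/\kappa\rceil+1$. Let $L=\M(\Gamma)$. Lemma \ref{vdm}, applied to the Chow point of $\Gamma$, gives
\begin{equation}\label{ramL}
\ram(L)\le2q_0h(\Gamma).
\end{equation}
Moreover, by Corollary \ref{large},
\begin{equation}\label{orbits}
\text{every $L$-orbit of nonconstant points of $X(\K)$ has more than $\tfrac{cd}{3q_0}$ points.}
\end{equation}

\smallskip
\emph{Step 2. The tangent planes of the surface swept out by $\Gamma$.}
Let $(g_i)$ be the reduced echelon basis of $I_{t_0}(\Gamma)$. Its coefficients lie in $L$, and have height at most $Ch(\Gamma)$ by (H3). Let $g_i'$ be obtained by differentiating these coefficients. By Lemma \ref{logder}(3) and \eqref{ramL}, the coefficients of $g_i'$ have height $\lesssim Ch(\Gamma)$.

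Some $g_i'$ does not vanish on $\Gamma$. Otherwise each $g_i'$ would be an element of $I_{t_0}(\Gamma)$ with zero coefficients at all pivot monomials. Then every $g_i'$ would be zero, and $\Gamma$ would be constant.

Let $E_0\subset\Gamma$ consist of the singular points and of the common zeros of the $g_i'$. This set has bounded cardinality and is defined over $L$. For $x\in\Gamma(\K)\setminus E_0$, consider the linear system
\[
(dg_i)_{\hat x}(v)+b\,g_i'(\hat x)=0\quad\text{for all }i,\qquad(v,b)\in\K^{n+2}\times\K .
\]
Its solutions with $b=0$ form a space of dimension $2$. Differentiating $g_i(\hat x)=0$ shows that $(\hat x',1)$ is a solution. So the solution space has dimension $3$. It projects injectively to $\K^{n+2}$, and defines a plane $\Pi(x)$ whose underlying vector space contains $\hat x$ and $\hat x'$.

Let $\tG\subset\Fl_\K$ be the closure of the graph of $x\mapsto\Pi(x)$. This map is given by minors of the system. These are forms of bounded degree, with coefficients of height $\lesssim Ch(\Gamma)$. Hence $\deg\tG$ is bounded by a constant $e_1\ge e_0$, and (H3) gives
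\begin{equation}\label{lift}
h(\tG)\lesssim Ch(\Gamma).
\end{equation}
We now fix $\varepsilon>0$ such that $e_0\sqrt{2\varepsilon}<c/(3q_0)$. In particular $\sqrt{2\varepsilon}<1/6$. We assume that $X$ satisfies Proposition \ref{gauss} for $e_1$ and $\varepsilon$.

\smallskip
\emph{Step 3. Choice of tangent lines.}
Write $\Gamma\cdot X=\sum_jx_j$. Since $\sum_jh(x_j)=d\,h(\Gamma)$, all error terms below are $o(h(\Gamma))$.

If $x_j$ is nonconstant, then $x_j\notin E_0$ by \eqref{orbits}. Let $\lambda_j\subset\Pi(x_j)$ be the line spanned by $\hat x_j$ and $\hat x_j'$. It is tangent to $X$, because $X$ is constant. By Lemma \ref{logder}(2),
\[
h(\lambda_j)\lesssim2h(x_j)+\ram(x_j).
\]

If $x_j$ is constant, choose one of the finitely many flags $(x_j,\Pi_j)\in\tG$. Let $H$ be a constant hyperplane through $x_j$ not containing $\Pi_j$. We take for $H$ the tangent hyperplane of $X$, unless the latter contains $\Pi_j$. In both cases $\lambda_j=\Pi_j\cap H$ is tangent to $X$. By (H1), (H3) and \eqref{lift}, we have $h(\lambda_j)\le h(\Pi_j)\lesssim Ch(\Gamma)$.

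\smallskip
\emph{Step 4. Comparison of the two estimates.}
Let $O'$ be an $L$-orbit of nonconstant points of $\Gamma\cdot X$, of cardinality $\mu'$. Its points are smooth on $\Gamma$. Lemmas \ref{vdm} and \ref{hilb}, with \eqref{ramL}, give
\[
\sum_{x\in O'}\ram(x)\le\Big(\frac{2\mu'}e+C\Big)\sum_{x\in O'}h(x)-\frac{\mu'^2}{e^2}h(\Gamma)+C\mu'h(\Gamma).
\]
Let $O_1$ be such an orbit of maximal cardinality $\mu$. Add these inequalities, with the multiplicities of the orbits in $\Gamma\cdot X$. Keep the negative term only for one copy of $O_1$. With Step 3, this yields
\[
\sum_jh(\lambda_j)\lesssim\Big(\frac{2d\mu}e-\frac{\mu^2}{e^2}+Cd\Big)h(\Gamma).
\]
On the other hand, Proposition \ref{gauss} and \eqref{lift} give
\[
\big((1-\varepsilon)d^2-Cd\big)h(\Gamma)\lesssim\sum_jh(\lambda_j).
\]
Since $h(\Gamma)\to\infty$, we conclude that
\[
\Big(d-\frac\mu e\Big)^2\le\varepsilon d^2+Cd\le2\varepsilon d^2 .
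\]
The effective cycle $\gamma_1=\Gamma\cdot X-O_1$ is defined over $L$, and has degree at most $e\sqrt{2\varepsilon}\,d<cd/(3q_0)$. By \eqref{orbits}, it is constant. It follows that $O_1=O\cap\Gamma$, and $\mu\ge\frac56ed$.

Let $\Gamma_O$ be the sum of the $q$ conjugates of $\Gamma$. These conjugates cover $O$. The points lying on two of them form a Galois invariant set of bounded cardinality, which must be disjoint from the large orbit $O$. Therefore $O=\Gamma_O\cdot X-q\gamma_1$, and $|O|=q\mu\ge\frac56d\deg\Gamma_O$.
\end{proof}

\subsection{Lines with high contact}

\begin{proof}[Proof of Theorem \ref{lines}]
The hypersurface $X$ contains no line, and the map
\[
\Lambda_p^{d-m}\longrightarrow X_m,\qquad\ell\longmapsto\ell\cdot X-(d-m)p,
\]
is injective outside $\Lambda^d_p$. This last set is finite by Lemma \ref{finite} below. So a nonconstant entire curve in $\Lambda_p^{d-m}$ gives one in $X_m$.

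Conversely, let $f:\C\to X_m$ be nonconstant. By Theorem \ref{structure}, $f(z)=\ell(z)\cdot X+\gamma$ for a nonconstant family of lines $\ell(z)$. Since $\deg\gamma=m-d$, the negative part of $\gamma$ has degree at least $d-m$. It is contained in $\ell(z)\cdot X$ for every $z$. As the line moves, this negative part is supported at a single point $p$. Thus $\ell$ is a nonconstant entire curve in $\Lambda_p^{d-m}$.
\end{proof}

\begin{lemma}\label{finite}
If $X\subset\PP^{n+1}$ is generic of degree $d>n$, then $\Lambda_p^{n+1}$ is finite for every $p\in X$.
\end{lemma}

\begin{proof}
Fix $p\in\PP^{n+1}$. In affine coordinates centred at $p$, write the equation of $X$ as $F_0+F_1+F_2+\cdots$, with $F_j$ homogeneous of degree $j$. If $F_0=0$, then $\Lambda_p^{n+1}=\{F_1=\dots=F_n=0\}\subset\PP^n$.

Let $1\le j\le n$, and suppose that $\{F_1=\dots=F_{j-1}=0\}$ has pure dimension $n-j+1$. Vanishing on one of its components imposes at least $\binom{n+1}j\ge n+1$ conditions on $F_j$. Counting also $F_0=0$, the equations for which $\Lambda_p^{n+1}$ is infinite have codimension at least $n+2$. The point $p$ has only $n+1$ parameters.
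\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Theorem \ref{lines} and Lemma \ref{finite}. Since $X_m$ embeds in $X_{m+1}$, it remains to find a rational curve in some $\Lambda_p^n$ when $n\le4$. For $n=2$, the set $\Lambda_p^2$ is a line. For $n=3$, the set $\Lambda_p^3$ contains a conic.

For $n=4$, it suffices to find a flag $(p,\Pi)$ such that $X\cap\Pi$ has multiplicity at least $4$ at $p$. The lines of $\Pi$ through $p$ then form a line in $\Lambda_p^4$. Such flags are the zeros of a section of a rank $10$ bundle on $\Fl$, namely the $3$-jet at $p$ of $F|_\Pi$, where $F$ is the equation of $X$. If this section has a transversal zero for one $F$, it has a zero for all nearby $F$. It then has a zero for all $F$, since this is a Zariski closed condition.

In affine coordinates $(s,t,y_1,y_2,y_3)$, take $p=0$, $\Pi=\{y=0\}$ and
\[
F=s^3t+y_1+sy_2+t^2y_3 .
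\]
Move $\Pi$ to $\{y_i=a_i(s,t)\}$, where the $a_i$ are affine functions, and move the first two coordinates of $p$ to $(b_1,b_2)$. To first order, the $3$-jet changes by
\[
a_1+sa_2+t^2a_3+3b_1s^2t+b_2s^3 .
\]
This is an arbitrary polynomial of degree at most $3$, so the zero is transversal.
\end{proof}

\begin{thebibliography}{BDELU17}

\bibitem[AA03]{AA} D. Arapura and S. Archava, \emph{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. 131 (2003), 1369--1372.

\bibitem[Ban24]{Ban} I. Banerjee, \emph{Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem}, arXiv:2403.07272.

\bibitem[BCFS19]{BCFS} F. Bastianelli, C. Ciliberto, F. Flamini and P. Supino, \emph{Gonality of curves on general hypersurfaces}, J. Math. Pures Appl. 125 (2019).

\bibitem[BDELU17]{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld and B. Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. 153 (2017), 2368--2393.

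\bibitem[BK24]{BK} G. B\'erczi and F. Kirwan, \emph{Non-reductive geometric invariant theory and hyperbolicity}, Invent. Math. 235 (2024).

\bibitem[Bro17]{Bro} D. Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math. IH\'ES 126 (2017).

\bibitem[CCR22]{CCR} B. Cadorel, F. Campana and E. Rousseau, \emph{Hyperbolicity and specialness of symmetric powers}, J. \'Ec. polytech. Math. 9 (2022), 381--430; arXiv:2007.07572.

\bibitem[DMR10]{DMR} S. Diverio, J. Merker and E. Rousseau, \emph{Effective algebraic degeneracy}, Invent. Math. 180 (2010).

\bibitem[GHX26]{GHX} B. Guo, L. Hou and S.-Y. Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem[GP24]{GP} N. Garcia-Fritz and H. Pasten, \emph{Algebroid maps and hyperbolicity of symmetric powers}, arXiv:2406.00835.

\bibitem[HKM25]{HKM} Y. Huang, B. Kadets and O. Martin, \emph{Low degree subvarieties of universal hypersurfaces}, arXiv:2506.08848.

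\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[RY22]{RY} E. Riedl and D. Yang, \emph{Applications of a Grassmannian technique to hyperbolicity, Chow equivalency, and Seshadri constants}, J. Algebraic Geom. 31 (2022).

\bibitem[Siu15]{Siu} Y.-T. Siu, \emph{Hyperbolicity of generic high-degree hypersurfaces in complex projective space}, Invent. Math. 202 (2015).

\bibitem[Ull32]{Ull} E. Ullrich, \emph{\"Uber den Einflu\ss{} der Verzweigtheit einer Algebroide auf ihre Wertverteilung}, J. Reine Angew. Math. 167 (1932).

\bibitem[Val31]{Val} G. Valiron, \emph{Sur la d\'eriv\'ee des fonctions alg\'ebro\"{\i}des}, Bull. Soc. Math. France 59 (1931).

\bibitem[Voj11]{Voj} P. Vojta, \emph{Diophantine approximation and Nevanlinna theory}, in Arithmetic geometry, Lecture Notes in Math. 2009, Springer, 2011.

\bibitem[Xie18]{Xie} S.-Y. Xie, \emph{On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. 212 (2018).

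\end{thebibliography}
\end{document}
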